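\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\CR}{{\rm cr}}

\title{A short proof of the anti-Ramsey formula for\\ edge-disjoint rainbow spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subgraph of an edge-colored multigraph is \textit{rainbow} if no two of its edges have the same color. Let $r(G,t)$ be the largest number of colors that can be used on the edges of $G$ without creating $t$ edge-disjoint rainbow spanning trees. Lu, Meier and Wang proved that if $G$ has $t$ edge-disjoint spanning trees, then $r(G,t)=\max_{P\colon |P|\geq 3}\{|E(P,G)|+t(|P|-2)\}$, where $P$ ranges over vertex partitions and $E(P,G)$ is the set of edges inside the parts. We deduce this formula from the uncolored tree-packing theorem of Nash-Williams and Tutte by exchanging a single pair of edges between two trees. The same argument proves the matroid version of the formula, due to Lu and Meier.
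\end{abstract}

\section{Introduction}

Throughout, $t$ is a positive integer and $G$ is a finite multigraph, possibly with loops, with vertex set $V(G)$ and edge set $E(G)$. When the edges of $G$ are colored, a subgraph is \textit{rainbow} if its edges have pairwise different colors. Anti-Ramsey theory, which goes back to Erd\H{o}s, Simonovits and S\'os \cite{ESS75}, studies how many colors can be used before a rainbow subgraph of a prescribed kind must appear; see \cite{FMO10} for a survey.

We consider the largest number $r(G,t)$ of colors in an edge-coloring of $G$ that admits no $t$ edge-disjoint rainbow spanning trees. For complete graphs, the case $t=1$ is due to Bialostocki and Voxman \cite{BV01} and the case $t=2$ to Akbari and Alipour \cite{AA07}. Jahanbekam and West \cite{JW16} found $r(K_n,t)$ for every $t$ outside a window of $\Theta(\sqrt t)$ values of $n$, and Lu and Wang \cite{LW20} supplied the missing values. In particular, $r(K_n,t)=\binom{n-2}{2}+t$ for $n\geq 2t+2$. Jia, Lu and Zhang \cite{JLZ21} treated complete bipartite graphs whose sides are large enough in terms of $t$.

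Lu, Meier and Wang \cite{LMW21} then solved the problem for every host graph. Let $P$ be a partition of $V(G)$ into $|P|$ nonempty parts, and let $H$ be a spanning subgraph of $G$. An edge \textit{crosses} $P$ if its ends lie in different parts. We write $\CR(P,H)$ for the set of edges of $H$ that cross $P$, and $E(P,H)$ for the set of the other edges of $H$.

\begin{theorem}[Lu--Meier--Wang \cite{LMW21}]\label{main}
Let $G$ be a multigraph. If $|\CR(P_0,G)|<t(|P_0|-1)$ for some partition $P_0$ of $V(G)$, then $r(G,t)=|E(G)|$. If there is no such partition, then
\begin{equation}\label{eq:main}
r(G,t)=\max_{P\colon |P|\geq 3}\{|E(P,G)|+t(|P|-2)\}.
\end{equation}
\end{theorem}

In \eqref{eq:main} it is understood that $|V(G)|\geq 3$, since otherwise both sides are maxima over empty sets.

The proof in \cite{LMW21} rests on a theorem of Lu and Wang \cite{LW20} that describes when $t$ rainbow forests can be completed to spanning trees with new and distinct colors. Suitable forests are built greedily, in cases depending on the color multiplicities, and the hypothesis of that theorem is checked by an inclusion-exclusion count of colors. Lu and Meier \cite{LM21} extended Theorem \ref{main} to matroids along the same lines. They obtain the completion theorem from matroid union and matroid intersection, and they give separate arguments for $t=1$ and for parallel elements.

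In this paper, we prove Theorem \ref{main} without the completion theorem, the forests or the inclusion-exclusion count. The only result we quote for it is the classical tree-packing theorem, which does not involve colors. From \cite{LMW21} we keep the extremal coloring and two elementary ideas: deleting edges whose color is repeated, and passing to the common refinement of two cuts of size $t$. The new step is to take $t$ edge-disjoint spanning trees that are as colorful as possible and to look at two edges of equal color in one of them. One exchange shows that $t$ edges can be deleted without losing a color, and the same two edges lead to the partition needed in \eqref{eq:main}.

Section \ref{Notation} contains the tools and the lower bound, and Section \ref{Proof-of-Main} completes the proof of Theorem \ref{main}. In Section \ref{Derivation}, we carry the argument over to matroids.

\section{Notation and tools}\label{Notation}

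For an edge-colored multigraph $H$, let $c(H)$ be the set of colors on its edges, and let $c(e)$ be the color of an edge $e$. Every spanning tree has at least $|P|-1$ edges crossing a given partition $P$. This is the easy direction of the tree-packing theorem.

\begin{theorem}[Nash-Williams \cite{NW61}, Tutte \cite{Tutte61}]\label{packing}
A multigraph $H$ has $t$ edge-disjoint spanning trees if and only if $|\CR(P,H)|\geq t(|P|-1)$ for every partition $P$ of $V(H)$.
\end{theorem}

Our other tool is the well-known symmetric exchange property of spanning trees (see Brualdi \cite{Brualdi69}).

\begin{lemma}\label{exchange}
Let $T$ and $T'$ be edge-disjoint spanning trees of a multigraph. For every $e\in E(T)$ there is an $f\in E(T')$ such that $T-e+f$ and $T'-f+e$ are both spanning trees.
\end{lemma}

\begin{proof}
The path in $T'$ between the ends of $e$ has an edge $f$ joining the two components of $T-e$. This edge reconnects $T-e$, and it lies on the unique cycle of $T'+e$.
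\end{proof}

The lower bound comes from the coloring in \cite{LMW21}, which we include for completeness.

\begin{lemma}\label{lowerbound}
If $G$ has $t$ edge-disjoint spanning trees and $P$ is a partition of $V(G)$ with $|P|\geq 3$, then $r(G,t)\geq |E(P,G)|+t(|P|-2)$.
\end{lemma}

\begin{proof}
At least $t(|P|-1)$ edges cross $P$. Color all but $t(|P|-2)-1$ of them red, and give every other edge of $G$ a color of its own. This uses $|E(P,G)|+t(|P|-2)$ colors. A rainbow spanning tree has at most one red edge, so it needs at least $|P|-2$ crossing edges that are not red. There are too few of these for $t$ edge-disjoint trees.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof-of-Main}

\begin{proof}[Proof of Theorem \ref{main}]
If the partition $P_0$ exists, then $G$ has no $t$ edge-disjoint spanning trees at all, and coloring all edges differently gives $r(G,t)=|E(G)|$. Otherwise $G$ has $t$ edge-disjoint spanning trees by Theorem \ref{packing}, and by Lemma \ref{lowerbound} only the upper bound in \eqref{eq:main} remains.

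Fix an edge-coloring of $G$ with no $t$ edge-disjoint rainbow spanning trees. Let $H$ be an edge-minimal spanning subgraph of $G$ that has $t$ edge-disjoint spanning trees and satisfies $c(H)=c(G)$. Choose edge-disjoint spanning trees $T_1,\ldots,T_t$ of $H$ that maximize $\sum_{j=1}^t|c(T_j)|$. They are not all rainbow, so we may assume that $T_1$ has two distinct edges $e_1,e_2$ of the same color.

\begin{claim}\label{colors}
We have $|c(H)|\leq |E(H)|-t$.
\end{claim}

\begin{proof}
Suppose that some $T_j$ with $j\geq 2$ shares no color with $T_1$. Use Lemma \ref{exchange} to exchange $e_1$ with an edge $f$ of $T_j$. Then $T_1$ gains the color $c(f)$ and loses none, because it keeps $e_2$. The tree $T_j$ gains the color $c(e_1)$ and loses at most one. This contradicts the choice of the trees.

Hence each $T_j$ with $j\geq 2$ has an edge $g_j$ whose color lies in $c(T_1)=c(T_1-e_1)$. Deleting the $t$ edges $e_1,g_2,\ldots,g_t$ from $H$ leaves $T_1-e_1$ intact, so it loses no color.
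\end{proof}

\begin{claim}\label{tight}
There is a partition $P$ of $V(G)$ with $|P|\geq 3$ and $|\CR(P,H)|\leq t(|P|-1)$.
\end{claim}

\begin{proof}
For $i=1,2$, the graph $H-e_i$ still has every color, so by minimality it has no $t$ edge-disjoint spanning trees. Theorem \ref{packing} gives a partition $P_i$ with
$$|\CR(P_i,H-e_i)|<t(|P_i|-1)\leq |\CR(P_i,H)|.$$
Thus $e_i$ crosses $P_i$, and $|\CR(P_i,H)|=t(|P_i|-1)$. We are done if $P_1$ or $P_2$ has at least three parts.

Otherwise each $P_i$ is a bipartition crossed by exactly $t$ edges of $H$, necessarily one from each tree. So $e_i$ is the only edge of $T_1$ crossing $P_i$, and therefore $P_1\neq P_2$. Their common refinement $P$ has at least three parts. Every edge crossing $P$ crosses $P_1$ or $P_2$, so $|\CR(P,H)|\leq 2t\leq t(|P|-1)$.
\end{proof}

With this partition $P$, the two claims give
$$|c(G)|=|c(H)|\leq |E(P,H)|+|\CR(P,H)|-t\leq |E(P,G)|+t(|P|-2),$$
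which is the upper bound in \eqref{eq:main}.
\end{proof}

\begin{remark}
Every proof of Theorem \ref{main} also yields the tree-packing theorem, which is trivial on fewer than three vertices. Indeed, if $|\CR(P,G)|\geq t(|P|-1)$ for all $P$, then the right side of \eqref{eq:main} is at most $|E(G)|-t$. So the coloring with $|E(G)|$ colors has $t$ edge-disjoint spanning trees. In this sense, the one result we have quoted is a special case of the statement being proved.
\end{remark}

\section{Derivation of the formula for matroids}\label{Derivation}

Let $M$ be a matroid on a finite set $E$ with rank function $\rho$, and put $d(F)=\rho(E)-\rho(F)$ for each flat $F$. Let $ar(M,t)$ be the largest number of colors in a coloring of $E$ that admits no $t$ disjoint rainbow bases.

\begin{theorem}[Lu--Meier \cite{LM21}]\label{matroid}
Let $M$ have rank at least two. If $|E\setminus F_0|<t\,d(F_0)$ for some flat $F_0$, then $ar(M,t)=|E|$. If there is no such flat, then
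$$ar(M,t)=\max\{|F|+t(d(F)-1)\colon F \text{ is a flat with } d(F)\geq 2\}.$$
\end{theorem}

Both tools of Section \ref{Notation} have classical matroid forms. Brualdi \cite{Brualdi69} showed that for disjoint bases $B,B'$ and any $e\in B$, there is an $f\in B'$ such that $B-e+f$ and $B'-f+e$ are bases. By the base-packing theorem of Edmonds \cite{Edmonds65}, a set $H\subseteq E$ contains $t$ disjoint bases of $M$ if and only if
\begin{equation}\label{eq:edmonds}
|H\setminus F|\geq t\,d(F)\quad\text{for every flat $F$ of $M$.}
\end{equation}
(This is usually stated for $H=E$. For general $H$, taking $F$ to be the closure of $H$ in \eqref{eq:edmonds} shows that $H$ spans $M$, and the usual statement then applies to the restriction of $M$ to $H$.)

\begin{proof}[Proof of Theorem \ref{matroid}]
In the first case $M$ has no $t$ disjoint bases, so $ar(M,t)=|E|$. Assume now that \eqref{eq:edmonds} holds for $H=E$.

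Given a flat $F$ with $d(F)\geq 2$, color all but $t(d(F)-1)-1$ elements of $E\setminus F$ red, and give every other element of $E$ a color of its own. This uses $|F|+t(d(F)-1)$ colors. A rainbow basis needs at least $d(F)-1$ elements outside $F$ that are not red, so there are no $t$ disjoint rainbow bases. This proves the lower bound.

For the upper bound, fix a coloring with no $t$ disjoint rainbow bases. Let $H\subseteq E$ be a minimal set that has every color and contains $t$ disjoint bases of $M$. Choose such bases $B_1,\ldots,B_t\subseteq H$ maximizing $\sum_j|c(B_j)|$, numbered so that $B_1$ has two distinct elements $e_1,e_2$ of the same color. The proof of Claim \ref{colors}, with Brualdi's theorem in place of Lemma \ref{exchange}, gives $|c(H)|\leq |H|-t$.

By minimality, $H-e_i$ violates \eqref{eq:edmonds} at some flat $F_i$. Hence $e_i\notin F_i$ and $|H\setminus F_i|=t\,d(F_i)$. If $d(F_i)\geq 2$ for some $i$, let $F=F_i$. Otherwise $d(F_1)=d(F_2)=1$, and we let $F=F_1\cap F_2$. In this case $e_1$ is the only element of $B_1$ outside $F_1$, so $e_2\in F_1\setminus F_2$. Thus $F$ is a flat properly contained in $F_1$, and $|H\setminus F|\leq 2t$. In both cases $d(F)\geq 2$ and $|H\setminus F|\leq t\,d(F)$. Therefore
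\[
|c(E)|=|c(H)|\leq |H|-t\leq |F|+t(d(F)-1).\qedhere
\]
\end{proof}

\end{document}
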